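# A short proof of the density property for Gizatullin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist, Kutzschebauch and Poloni proved that the smooth surfaces $yu=xP(x)$, $xv=uQ(u)$, $yv=P(x)Q(u)$ have the algebraic density property when $P,Q$ are polynomials, and the density property when $P,Q$ are entire. We prove both statements by one short argument, based on a double-bracket identity. It needs no induction, no coordinate charts and no transitivity theorem. In a separate final section, the same identity proves Andrist's conjecture that every Gizatullin surface with a transitive group of algebraic automorphisms has the algebraic density property.

## 1. Introduction

A vector field is *complete* if its flow exists for all complex times. A smooth affine variety has the *algebraic density property* if its complete algebraic vector fields generate the Lie algebra of all algebraic vector fields. A complex manifold has the *density property* if its complete holomorphic vector fields generate a Lie algebra that is dense, in the compact-open topology, among all holomorphic vector fields [V1].

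For entire functions $P,Q$, let $S=S_{P,Q}\subset\mathbb C^4$ be defined by
$$yu=xP(x),\qquad xv=uQ(u),\qquad yv=P(x)Q(u).$$
As usual, $S$ is smooth if the Jacobian of these equations has rank $2$ at every point of $S$. Every Gizatullin surface of type $[[0,0,-r_2,-r_3]]$ is an $S_{P,Q}$ with $P,Q$ polynomials [BD].

**Theorem A** (Andrist–Kutzschebauch–Poloni [AKP]). *Every smooth $S_{P,Q}$ has the density property. If $P$ and $Q$ are polynomials, it has the algebraic density property.*

Constant $P$ and $Q$ are allowed.

### Previous work

The algebraic density property was first known for Danielewski surfaces [KK2] and Danilov–Gizatullin surfaces [Do]. The proof of Theorem A in [AKP] has three parts:

- An inductive bracket computation, using three charts, finds a nonzero module inside the Lie algebra generated by complete fields.
- Two separate arguments show that the holomorphic and the algebraic automorphism groups are transitive. The algebraic one uses explicit isomorphisms between different surfaces $S_{P,Q}$.
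- An isotropy computation allows the criterion of Kaliman and Kutzschebauch [KK1, Theorem 1] to be applied.

Andrist [A] extended this method to smooth Gizatullin surfaces with a reduced degenerate fibre, by induction along a chain of charts. He obtained the density property, and the algebraic density property relative to a finite set. The compatible tuples of [AFHKS] give a short proof for Danielewski surfaces, again through transitivity and the criterion of [KK1]. I know of no earlier proof of the whole of Theorem A other than the original one.

### What is new

The proof in Sections 2 and 3 makes two changes.

1. The inductive computation is replaced by one substitution into the known identity (1) below and one into the double-bracket identity (2).
2. Both transitivity proofs, the isotropy computation and the criterion are replaced by Lemma 2 and a few lines showing that a certain ideal has no zeros.

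Apart from basic facts on ordinary differential equations, the only outside inputs are the Nullstellensatz and Cartan's Theorem B.

The method also gives a new result, proved in Section 4 and not needed for Theorem A.

**Theorem B.** *Let $X$ be a smooth irreducible complex affine surface with two nonzero locally nilpotent derivations whose kernels differ. Then the complete algebraic vector fields generate a Lie subalgebra of finite codimension in the Lie algebra of all algebraic vector fields. Moreover, $X$ has the algebraic density property if and only if the complete algebraic vector fields have no common zero.*

These surfaces are exactly the smooth Gizatullin surfaces other than $\mathbb C\times\mathbb C^*=S_{1,1}$; see [Du]. If the algebraic automorphism group is transitive, the translates of one nonzero complete field have no common zero. Hence every Gizatullin surface with a transitive algebraic automorphism group has the algebraic density property, as conjectured in [A, §1].

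## 2. Two lemmas

Let $X\subset\mathbb C^N$ be a closed complex submanifold. We treat two settings at once.

- **Algebraic.** $X$ is algebraic, $A$ is its ring of regular functions, $\mathrm{VF}$ is the space of algebraic vector fields, and $L\subset \mathrm{VF}$ is the Lie algebra generated by the complete ones.
- **Holomorphic.** $A=\mathcal O(X)$, $\mathrm{VF}$ is the space of holomorphic vector fields, and $L$ is the closure of the Lie algebra generated by the complete ones. It is again a Lie algebra.

In both settings the goal is $L=\mathrm{VF}$. Recall that if $V$ is complete and $V(f)=0$, then $fV$ is complete, since $f$ is constant on each orbit.

In the holomorphic setting we use two standard consequences of Cartan's Theorem B. Let $\Omega$ be an open ball in $\mathbb C^N$, or all of $\mathbb C^N$. Then polynomials are dense in $\mathcal O(X\cap\Omega)$, and finitely many elements of this ring without a common zero generate the unit ideal.

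**Lemma 1.** *Let $V,W$ be vector fields and $f,s$ functions, with $V(f)=0$. Then*
$$[W,fV]-[fW,V]=W(f)\,V, \tag{1}$$
$$[sV,[fV,W]]-[fsV,[V,W]]=V(s)\,W(f)\,V. \tag{2}$$

*Proof.* Identity (1) is the Leibniz rule. For (2), put $U=[V,W]$ and $h=W(f)$. Then $[fV,W]=fU-hV$ and $U(f)=V(h)$. The left side of (2) is therefore
$$\big([sV,fU]-[fsV,U]\big)-[sV,hV]=sV(h)V-\big(sV(h)-hV(s)\big)V=hV(s)V,$$
where the first difference was evaluated by (1). ∎

Identity (1) is due to Kaliman and Kutzschebauch [KK1, proof of Theorem 2]. To use it, one needs both $W$ and $fW$ to lie in $L$. The advantage of (2) is that it requires nothing of $W$ except $W\in L$.

Now consider the ideal
$$J=\{h\in A:\ h\cdot\mathrm{VF}\subset L\},$$
and let $Z\subset X$ be its zero set. The next lemma is an infinitesimal substitute for the criterion of [KK1]. Part (a) is the classical argument for ideals stable under derivations; compare [Se].

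**Lemma 2.**

(a) *If $V\in\mathrm{VF}$ is complete, every orbit of $V$ that meets $Z$ lies in $Z$.*

(b) *If $Z=\emptyset$, then $L=\mathrm{VF}$.*

*Proof.* (a) For $h\in J$ and $W\in\mathrm{VF}$ we have
$$V(h)W=[V,hW]-h[V,W]\in L.$$
Thus $V(J)\subset J$. If $z\in Z$, it follows that $(V^nh)(z)=0$ for all $n\ge0$. By Taylor's formula, $h$ vanishes along the orbit of $z$.

(b) We must show that $1\in J$. In the algebraic setting this is the Nullstellensatz. In the holomorphic setting, let $\Omega$ be a ball. By compactness, finitely many $h_i\in J$ have no common zero on $X\cap\overline\Omega$. Write $1=\sum g_ih_i$ on $X\cap\Omega$ and approximate the $g_i$ by polynomials. Since $\Omega$ is arbitrary, $1$ lies in the closure of $J$. Finally, $J$ is closed because $L$ is. ∎

## 3. Proof of Theorem A

Take $X=S$. Write $P=P(x)$, $Q=Q(u)$, $p=xP(x)$ and $q=uQ(u)$, so that $S$ is the zero set of
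$$F=(F_1,F_2,F_3)=(yu-p,\ xv-q,\ yv-PQ).$$
"By symmetry" refers to the exchange $(x,y,P)\leftrightarrow(u,v,Q)$, which preserves this system.

If $P(a)=0$, then $(a,0,0,0)\in S$, and at that point
$$dF=\big(-aP'(a)\,dx,\ \ a\,dv-Q(0)\,du,\ \ -P'(a)Q(0)\,dx\big).$$
This has rank $2$. Together with the symmetric statement, this gives:

$(*)$ *All zeros of $P$ and $Q$ are simple, and $P(0)$, $Q(0)$ are not both zero.*

In particular, $p$ and $q$ are nonconstant.

### Step 1. Three complete fields

We use the following fields, which also appear in [AKP]:
$$\begin{aligned}
D&=y^2\,\partial_x+yp'\,\partial_u+(yP'Q+Pp'Q')\,\partial_v,\\
H&=xy\,\partial_x+xp'\,\partial_u+(xP'Q+up'Q')\,\partial_v,\\
T&=xy\,\partial_y-xu\,\partial_u-uq'\,\partial_v.
\end{aligned}$$
They are tangent to $S$, because
$$DF=(0,\ yF_3-p'Q'F_1,\ 0),\quad HF=(0,\ xF_3,\ p'Q'F_1),\quad TF=(0,\ 0,\ yF_2-uQ'F_1).$$

They are complete even on $\mathbb C^4$. To see this, solve the flow equations in the order $y,x,u,v$ for $D$ and $H$, and in the order $x,y,u,v$ for $T$. Each equation then reads $\dot w=\lambda w+g(t)$, with $\lambda$ constant and $g$ an entire function already determined.

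On $S$ we have $xD=yH$ and $D(y)=H(y)=T(x)=0$. Hence
$$y^jD,\qquad xy^jD,\qquad x^iT\qquad(i,j\ge0)$$
are complete on $S$. The field symmetric to $T$ is
$$\widetilde T=uv\,\partial_v-xu\,\partial_x-xp'\,\partial_y .$$

### Step 2. The function $(xyuv)^3$ lies in $J$

Apply (1) with $V=x^iT$, $f=x$ and $W=y^jD$. This, and symmetry, give
$$x^iy^{j+2}\,T\in L,\qquad u^kv^{l+2}\,\widetilde T\in L\qquad(i,j,k,l\ge0).$$
Next apply (2) with
$$V=T,\qquad f=x,\qquad s=x^iy^{j+2},\qquad W=u^kv^{l+2}\,\widetilde T.$$
The five fields $V,\ fV,\ sV,\ fsV,\ W$ lie in $L$. Hence so does
$$T(s)\,W(x)\,T=-(j+2)\,x^{i+2}y^{j+2}u^{k+1}v^{l+2}\,T .$$
Monomials span $A$, or a dense subspace of $A$ in the holomorphic setting. With $m=xyuv$, we conclude that $Am^2T\subset L$. By symmetry, $Am^2\widetilde T\subset L$.

Every vector field $W$ on $S$ satisfies
$$xu\,W=-W(u)\,T-W(x)\,\widetilde T .$$
Indeed, the two sides visibly agree on $x$ and $u$. They agree on $y$ and $v$, as one sees by applying $W$ to $yu=p$ and $xv=q$. Multiplying by $yv\,m^2$ gives $m^3W\in L$. Thus $m^3\in J$, and $m$ vanishes on $Z$.

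### Step 3. The set $Z$ is empty

Suppose that $y=c\ne0$ at some point of $Z$. Along the $D$-orbit of this point, $y$ stays equal to $c$, the coordinate $x$ takes every value, and
$$m=(yu)(xv)=p(x)\,q\big(p(x)/c\big).$$
This is not identically zero, since $p$ and $q$ are nonconstant. That contradicts Lemma 2(a). So $y=0$ on $Z$, and by symmetry $v=0$ on $Z$.

It follows that $p(x)=q(u)=0$ on $Z$, so $Z$ is discrete. By Lemma 2(a), every complete field vanishes at every point of $Z$.

Let $z\in Z$. At $z$, both $xP(x)$ and $H(u)=xP(x)+x^2P'(x)$ vanish. Since the zeros of $P$ are simple, $x=0$ at $z$. By symmetry $u=0$, so $z$ is the origin. The third equation of $S$ now gives $P(0)Q(0)=0$, and by symmetry we may assume $Q(0)=0$. But then $(*)$ yields
$$D(v)(z)=P(0)^2Q'(0)\ne0,$$
a contradiction.

Thus $Z=\emptyset$, and Lemma 2(b) gives $L=\mathrm{VF}$ in both settings. This proves Theorem A. ∎

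## 4. A further application: proof of Theorem B

We work in the algebraic setting, with $A=\mathbb C[X]$. We use the following standard facts about a nonzero locally nilpotent derivation $E$ of $A$. See [F] for (i) and (ii), and [V2] for (iii).

(i) The ring $\ker E$ is algebraically closed in $A$ and has transcendence degree one. It is normal and, by Zariski's theorem, finitely generated.

(ii) There is a *local slice*, that is, an $r\in A$ with $a=E(r)\ne0$ and $E(a)=0$. For any local slice, $A[1/a]$ is the polynomial ring $(\ker E)[1/a][r]$.

(iii) For a local slice $r$ and $g\in\ker E$, the fields $gE$ and $rgE$ are complete.

Let $D_1,D_2$ be the given derivations. By (i), neither kernel contains the other. So a general orbit of each derivation gives a nonconstant morphism from $\mathbb C$ to the smooth affine curve defined by the kernel of the other. Both curves are therefore affine lines. Thus $\ker D_i=\mathbb C[f_i]$, where $D_1(f_2)\ne0$ and $D_2(f_1)\ne0$. By (i) again, $B=\mathbb C[f_1,f_2]$ is a polynomial ring in two variables.

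**Step 1. $A$ is finite over $B$.** Let $n\ge1$ be maximal with $a=D_1^nf_2\ne0$, and put $r=D_1^{n-1}f_2$. Then $a\in\mathbb C[f_1]$, and $D_1=a\,\partial_r$ on $A[1/a]=\mathbb C[f_1,1/a][r]$. So $f_2$ has degree $n$ in $r$, with invertible leading coefficient $a^{1-n}/n!$. Hence every element of $A$ is integral over $B[1/a]$. Likewise, it is integral over $B[1/b]$ for some nonzero $b\in\mathbb C[f_2]$.

These two rings are normal. So the minimal polynomial of any element of $A$ over $\mathbb C(f_1,f_2)$ has coefficients in $B[1/a]\cap B[1/b]=B$. Thus $A$ is integral, and therefore finite, over $B$.

**Step 2. $J\ne0$.** For $t=0,\dots,n$, the locally nilpotent derivation $E_t=e^{tD_1}D_2\,e^{-tD_1}$ has kernel $\mathbb C[g_t]$, where
$$g_t=e^{tD_1}f_2=\sum_{k=0}^n \frac{t^k}{k!}\,D_1^kf_2 .$$
By Vandermonde's determinant, $R=\mathbb C[f_1,g_0,\dots,g_n]$ contains $r$. So $R$ has the same fraction field as $A$. It also contains $B$, so $A$ is a finite $R$-module. Clearing the denominators of finitely many generators, we see that $R$ contains a nonzero ideal of $A$.

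Let $E$ be a locally nilpotent derivation with kernel $\mathbb C[g]$ and local slice $\rho$. Apply (2) with $V=E$, $f=g$, $s=\rho g^k$ and $W=hE'$, where $h\in A$ and $E'\in\mathrm{VF}$. By (iii),
$$hE'\in L\quad\Longrightarrow\quad E(\rho)\,E'(g)\cdot h\,g^k\,E\in L\quad\text{for all }k\ge0. \tag{3}$$
Use (3) for the successive pairs $(E',E)$ in the sequence
$$D_1,\ E_0,\ D_1,\ E_1,\ \dots,\ D_1,\ E_n,\ D_1.$$
The factors $E(\rho)E'(g)$ do not depend on $h$ or $k$. They are nonzero, because $D_1(g_t)=e^{tD_1}D_1(f_2)$ and $E_t(f_1)=e^{tD_1}D_2(f_1)$. We obtain $cRD_1\subset L$ for some nonzero $c\in A$.

Hence $c_1AD_1\subset L$ for some $c_1\neq0$. Exchanging the indices, $c_2AD_2\subset L$ for some $c_2\ne0$. Every $W\in\mathrm{VF}$ satisfies
$$W=\frac{W(f_2)}{D_1(f_2)}\,D_1+\frac{W(f_1)}{D_2(f_1)}\,D_2,$$
since both sides agree on the transcendence basis $f_1,f_2$. Therefore $J$ contains the nonzero element $c_1c_2D_1(f_2)D_2(f_1)$.

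**Step 3. $Z$ is finite.** Otherwise, some irreducible component $C$ of $Z$ is a curve. By Step 1, one of $f_1,f_2$ is nonconstant on $C$, say $f_1$. At a general point of $C$ we then have $D_1(r)=a\ne0$, so the $D_1$-orbit of that point is a curve. By Lemma 2(a), this orbit is dense in $C$. But $f_1$ is constant on the orbit, a contradiction.

**Conclusion.** Since $Z$ is finite, $A/J$ is finite-dimensional. So is $\mathrm{VF}/(J\cdot\mathrm{VF})$, because $\mathrm{VF}$ is a finitely generated $A$-module. As $J\cdot\mathrm{VF}\subset L$, the Lie algebra $L$ has finite codimension.

By Lemma 2(a), all complete algebraic fields vanish on the finite set $Z$. If they have no common zero, then $Z=\emptyset$, and $L=\mathrm{VF}$ by Lemma 2(b). If they have a common zero, then every element of $L$ vanishes there, so $L\ne\mathrm{VF}$. ∎
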